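\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rem}{rem}
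\DeclareMathOperator{\quo}{quo}
\DeclareMathOperator{\red}{red}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Global Newton polygons of elementary abelian covers]
{Global Newton polygons of elementary abelian $p$-covers of $\P^1$
with any number of ramification points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the curves $y^{p^\ell}-y=f(x)$, where $f$ is a rational function
with any number of poles of prescribed orders. We give explicit determinants,
depending only on a residue class of $p$, whose nonvanishing is equivalent to
the minimality of the Newton polygon once $p$ exceeds an explicit bound.
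Hence the functions over $\Qbar$ with generic reduction at all large primes
form a dense open set defined over $\Q$. This extends the theorem of Moore and
Zhu for two poles. We then remove the genericity hypothesis. For \emph{every}
nonconstant $f\in\Qbar(x)$ and all large $p$, the slopes of $y^p-y=f(x)$ are
exactly $\mu_k+\mu_k'/(p-1)$, where $\mu_k,\mu_k'\in\Q$ depend only on $f$ and
on the Frobenius element in an explicit number field. The formula holds in
every rank $\ell$ when the Hodge slopes are distinct, and it can fail in rank
two when they are not.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve over a finite field $\F_q$ of
characteristic $p$. Its \textbf{slopes} are the $q$-adic valuations of the
reciprocal roots of the numerator of its zeta function. Its
\textbf{Newton polygon} $\NP(C)$ is the convex polygon starting at the origin
with one segment of width one for each slope. It does not change when $\F_q$
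is enlarged.

Fix positive integers $d_1,\dots,d_m$, and put
\[
 D=\lcm(d_1,\dots,d_m),\qquad \Delta=\max_{j,j'}\lcm(d_j,d_{j'}),\qquad
 n=\sum_{j=1}^m(d_j+1)-2 .
\]
We exclude the trivial case $n=0$. Let $\cM$ be the affine scheme over
$\Z[1/D]$ that parametrizes the functions
\[
 f=a_0+\sum_{j=1}^m\sum_{i=1}^{d_j}a_{j,i}t_j^{-i},\qquad
 t_j=x-P_j\quad(j<m),\qquad t_m=1/x,
\]
where the $a_{j,d_j}$ and the differences $P_j-P_{j'}$ are invertible. We set
$P_m=\infty$. For $f\in\cM(\Fbar_p)$ and $\ell\ge1$, the smooth projective
curve
\[
 X_{f,\ell}:\ y^{p^\ell}-y=f(x)
\]
is an elementary abelian $p$-cover of $\P^1$ with $m$ ramification points and
genus $(p^\ell-1)n/2$. It is \textbf{generic} if its Newton polygon is the
lowest one that occurs on $\cM(\Fbar_p)$ for this $\ell$.

Let
\[
 I=\{(j,i)\mid 1\le j\le m,\ 0\le i\le d_j\}\setminus\{(m,0),(m,d_m)\},
\]
and give $\alpha=(j,i)$ the \textbf{weight} $h_\alpha=i/d_j$. These $n$ weights
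are the slopes of the Hodge polygon, whose dilation by $p^\ell-1$ is a lower
bound for $\NP(X_{f,\ell})$ by \cite{ZhuHodge}.

For one pole and large $p$, the generic polygon was found by Zhu
\cite{Zhu03,Zhu04} and by Blache and F\'erard \cite{BF}. Liu \cite{Liu}
treated two poles. Moore and Zhu \cite[Theorem 1.1]{MZ} proved a global
theorem for two poles: the Laurent polynomials over $\Qbar$ whose reductions
are generic at all large primes are exactly the points of a dense open set
defined over $\Q$. It extends a one-pole theorem of Zhu, recalled in
\cite[\S1]{MZ}. For arbitrary $m$, Li and Zhu \cite{LZ} constructed an open set
on which the normalized polygons tend to the Hodge polygon as $p\to\infty$.
Their theorem does not say at which primes the reduction is generic.

Our first theorem removes the restriction on the number of poles.

\begin{theorem}\label{T:generic}
For $r\in(\Z/D\Z)^\times$, let $H_r$ be the regular function on $\cM$ given in
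Definition~\ref{D:Hasse}. It is nonzero and invariant under $f\mapsto cf$.
\begin{enumerate}
\item Let $p>\max\{3,2\Delta\}$ be a prime with $p\equiv r\pmod D$. For all
$f\in\cM(\Fbar_p)$ and $\ell\ge1$, the curve $X_{f,\ell}$ is generic if and
only if $H_r(f)\ne0$.
\item Let $\mathcal U\subseteq\cM_\Q$ be the dense open set on which no $H_r$
vanishes. A point $f\in\cM(\Qbar)$ lies in $\mathcal U$ if and only if
$X_{f\bmod\kp,\,\ell}$ is generic for every $\ell\ge1$ and every prime $\kp$
above every sufficiently large $p$.
\end{enumerate}
\end{theorem}

For $m=2$, part (2) recovers the theorem of Moore and Zhu. Their equation
independent of $p$ is established for $p>\max\{2D,d_1^2,d_2^2\}$.

A theorem of this kind leaves the Newton polygon undetermined outside
$\mathcal U$, where it need not even approach the Hodge polygon \cite{BFZ}.
Our main theorem applies to every $f$.

\begin{theorem}\label{T:all}
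Let $f\in\cM(\Qbar)$ be arbitrary. Let $L/\Q$ be a finite Galois extension
containing the coefficients and finite poles of $f$, the $D$-th roots of
unity, and a $d_j$-th root of each $a_{j,d_j}$. For every
$\sigma\in\Gal(L/\Q)$ there are rational numbers $\mu_k,\mu_k'$
$(1\le k\le n)$ such that the following hold for all but finitely many primes
$\kp\mid p$ of $L$ with Frobenius element $\sigma$.
\begin{enumerate}
\item The slopes of $X_{f\bmod\kp,\,1}$ are the numbers
\[
 \mu_k+\frac{\mu_k'}{p-1}\qquad(1\le k\le n),
\]
each repeated $p-1$ times.
\item Suppose that the weights are distinct, that is, $m=1$, or $m=2$ and
$\gcd(d_1,d_2)=1$. Then for every $\ell\ge1$ the slopes of
$X_{f\bmod\kp,\,\ell}$ are the same numbers, each repeated $p^\ell-1$ times.
\end{enumerate}
\end{theorem}

For instance, if $f\in\cM(\Q)$ and all $a_{j,d_j}=1$, then a single formula
holds for all large $p$ in each residue class modulo $D$. Exact formulas were
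known for special families such as $x^d+ax$ \cite{OY}. For polynomials, Leng
and Li \cite{LL} state that the slopes have this shape for large $p$, with
finitely many possibilities governed by a residue class of $p$. Thus for $m=1$
the shape of the formula is theirs; we do not use their work. With several
poles the weights can repeat, and then the polygon is no longer determined by
the valuations of finitely many leading principal minors.

Two further extensions that one might hope for are false. Part (2) can fail
for $\ell=2$ when the weights repeat (Example~\ref{X:rank2}), and neither
theorem extends to base curves of genus one (Remark~\ref{R:genus}). We do not
give an explicit bound for the exceptional primes in Theorem~\ref{T:all}.

The proofs replace $f$ by $\lambda f$ and use the differential equation in
$\lambda$, following Dwork's treatment of the Bessel equation \cite{Dwork}.
The comparison of its differential Galois group with Frobenius is in the spirit
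of Katz \cite{Katz}. Section~\ref{S:deRham} solves the equation at $0$ and
$\infty$, and Section~\ref{S:Dwork} derives a formula for the Frobenius matrix.
Section~\ref{S:Hasse} extracts the generic polygon and the functions $H_r$.
Section~\ref{S:Galois} shows that Frobenius normalizes the differential Galois
group, which controls the cancellations that occur for special $f$.
Section~\ref{S:main} proves the two theorems.

\section{Twisted de Rham cohomology and its differential equation}
\label{S:deRham}

In this section we choose a basis for the cohomology of
$\nabla_\lambda=d+\lambda\,df$ and write down solutions of the resulting
differential equation. Throughout, $\vartheta=\lambda\,\partial/\partial\lambda$,
and $v$ is the valuation on $\C_p$ with $v(p)=1$.

\subsection{A basis adapted to the poles}

Let $W$ be a domain in which $D$ is invertible. Let $f\in\cM(W)$, and assume
that each $a_{j,d_j}$ is a $d_j$-th power. Choose $u_j\in t_jW[[t_j]]^\times$
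with $f=u_j^{-d_j}$. Put
\[
 R=W[t_1^{-1},\dots,t_m^{-1}],\qquad \Omega=R\,dx,\qquad
 r_{j,k}(\eta)=\Res_{P_j}(u_j^k\eta)\quad(k\in\Z).
\]
For $i\ge1$, let $\omega_{j,i}\in\Omega$ have its only pole at $P_j$, with the
same principal part as $u_j^{-i-1}du_j$. For $j<m$, let
$\omega_{j,0}=dt_j/t_j$. Then $r_\alpha(\omega_\beta)=\delta_{\alpha\beta}$
for $\alpha,\beta\in I$. Let $V=\bigoplus_{\beta\in I}W\omega_\beta$, and let
$h=\operatorname{diag}(h_\beta)$ act on $V$. The
\emph{$(\theta,\theta')$-block} of a matrix consists of its rows of weight
$\theta$ and columns of weight $\theta'$.

\begin{lemma}\label{L:division}
Every $\eta\in\Omega$ is uniquely of the form $\rem(\eta)+\quo(\eta)\,df$ with
$\rem(\eta)\in V$ and $\quo(\eta)\in R$. For $i\ge1$, the function
$\quo(t_j^{-i-1}dt_j)$ is a polynomial in $t_j^{-1}$ of degree at most $i-d_j$.
If $A\omega=\rem(f\omega)$ for $\omega\in V$, then
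\begin{equation}\label{E:connection}
 \lambda f\omega\equiv(\lambda A-h)\omega \pmod{\nabla_\lambda R}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega'$ consist of the forms with pole order at most $d_j+1$ at each
$P_j$. Since $df=-\sum_jd_j\omega_{j,d_j}$, we have $\Omega'=V\oplus W\,df$.
For $k\ge1$, the form $t_j^{-k}df$ has a pole of order $d_j+k+1$ with unit
leading coefficient at $P_j$, and it satisfies the conditions of $\Omega'$
elsewhere. This gives the first two assertions.

For $i\ge1$, let $F_{j,i}\in W[t_j^{-1}]$ have the principal part of
$u_j^{-i}$. Then $f\omega_{j,i}+d_j^{-1}F_{j,i}\,df\in\Omega'$ and
$dF_{j,i}=-i\omega_{j,i}$. Also $f\omega_{j,0}\in\Omega'$. Hence
$d\quo(f\omega)=h\omega$ for $\omega\in V$, which is \eqref{E:connection}.
\end{proof}

\subsection{Solutions at zero and at infinity}

Now let $W$ have characteristic zero. Call a linear map $\Lambda$ from $\Omega$
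to formal functions of $\lambda$ a \emph{period} if
\[
 \Lambda(dg)+\lambda\Lambda(g\,df)=0,\qquad
 \partial_\lambda\Lambda(\eta)=\Lambda(f\eta)\qquad(g\in R,\ \eta\in\Omega).
\]
By \eqref{E:connection}, the row $\mathbf y=(\Lambda(\omega_\beta))_\beta$ then
solves
\begin{equation}\label{E:ODE}
 \vartheta\mathbf y=\mathbf y(\lambda A-h).
\end{equation}
Let $N$ be the matrix whose only nonzero block is the $(1,0)$-block
$(\delta_{jj'}+d_j/d_m)_{j,j'<m}$. This block has determinant $\deg f/d_m$.
Write $\lambda^N=1+N\log\lambda$.

\begin{lemma}\label{L:zero}
Equation \eqref{E:ODE} has a fundamental matrix $\lambda^N\lambda^{-h}Z$, where
$Z=1+Z_1\lambda+\cdots$ is a power series and the $(1,0)$-block of $Z_1$ is
zero. We have $\det Z=\exp(\lambda\Tr A)$. If $W\subseteq\cO_{\C_p}$, then
$Z^{\pm1}$ converge for $v(\lambda)>1/(p-1)$.
\end{lemma}

\begin{proof}
For rational $0\le\theta<1$ and $s\in\Z-\theta$, put
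$e_s=\lambda^s\Gamma(1-\theta)/\Gamma(1+s)\in\Q\lambda^s$. Then
$\partial_\lambda e_s=e_{s-1}$ and $\lambda e_{s-1}=se_s$. Integration by parts
shows that, for $(j,i)\in I$ with $i<d_j$,
\[
 \Lambda_{j,i}(\eta)=\sum_{s\in\Z-i/d_j}e_s\Res_{P_j}(f^s\eta),
 \qquad f^s=u_j^{-d_js},
\]
is a period.

For $j<m$, put $\Res^*=\Res_{P_j}-(d_j/d_m)\Res_{P_m}$. Since
$\Res^*(df/f)=0$, there is a unique linear form $J$ on $\Omega\otimes\Q$ that
kills every $\omega_{j',0}$ and satisfies $J(dg)=-\Res^*(g\,df/f)$. Put
$e_\nu^*=e_\nu(\log\lambda-\sum_{k=1}^\nu1/k)$ for integers $\nu\ge0$, and
$e_\nu^*=\partial_\lambda^{-\nu}\log\lambda$ for $\nu<0$. Then
$\partial_\lambda e^*_\nu=e^*_{\nu-1}$ and
$\lambda e^*_{\nu-1}=\nu e^*_\nu+e_\nu$. It follows that
\[
 \Lambda_{j,d_j}(\eta)=\sum_{\nu\ge0}e_\nu J(f^\nu\eta)
 +\sum_{\nu\in\Z}e_\nu^*\Res^*(f^\nu\eta)
\]
is a period. Indeed, on $\nabla_\lambda g$ the two sums are
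$\mp\sum_\nu e_\nu\Res^*(f^{\nu-1}g\,df)$.

By the residue theorem and $r_\alpha(\omega_\beta)=\delta_{\alpha\beta}$, the
matrix $(\Lambda_\alpha(\omega_\beta))$ equals $\lambda^N\lambda^{-h}Z$ with
$Z(0)=1$. The $(1,0)$-block of $Z_1$ has entries $J(\omega_{j',0})=0$. The
Wronskian equation gives $\det Z$. If $W\subseteq\cO_{\C_p}$, the residues are
integral, while $J(f^\nu\omega_\beta)$ and the harmonic sums have valuation at
least $-O(\log\nu)$. The coefficient of $e_s$ has valuation
$-s/(p-1)+O(\log s)$. This proves convergence.
\end{proof}

\begin{lemma}\label{L:infinity}
For $W=\Qbar$, equation \eqref{E:ODE} has a fundamental matrix
$\exp(\lambda C)\lambda^{-\kappa}Z_\infty$, where $C$ and $\kappa$ are
diagonal, $\kappa$ is rational, and $Z_\infty\in\GL_n(\Qbar[[1/\lambda]])$. For
large $p$ and any embedding $\Qbar\to\C_p$, the series $Z_\infty^{\pm1}$
converge for $v(\lambda)<1/(p-1)$.
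\end{lemma}

\begin{proof}
At a zero $Q$ of $df$, write $f-f(Q)=z^k$ with $z$ a local parameter. For
$0<i<k$, the map
\[
 \eta\longmapsto\exp(\lambda f(Q))\sum_{s\in\Z-i/k}e_s\Res_Q(z^{ks}\eta)
\]
is a period. Only the exponents $s=-i/k-\nu$ with $\nu\ge0$ contribute. The
leading functionals $\Res_Q(z^{-i}\eta)$ form a basis of the dual of
$\Omega/R\,df\cong V$. This gives $Z_\infty$. For large $p$, all the residues
of the $z^{ks}\omega_\beta$ are integral, and the coefficient of $e_{-i/k-\nu}$
is divisible by $\nu!$. So $Z_\infty$ converges as claimed. Finally
$\vartheta\log\det Z_\infty$ is both a polynomial in $\lambda$ and
$O(1/\lambda)$, so $\det Z_\infty$ is constant.
\end{proof}

\section{Dwork theory and a formula for the Frobenius matrix}
\label{S:Dwork}

In this section we construct the Frobenius matrix as a function of $\lambda$
and express it through $Z$. Let $d_{\max}=\max_jd_j$, let
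$p>\max\{3,d_{\max}\}$, and let $W$ be the ring of Witt vectors of $\F_q$,
$q=p^b$, with Frobenius $\sigma$. Let $f\in\cM(W)$ be as above, with reduction
$\bar f$. For $f^\sigma$ we use the parameters $u_j^\sigma$. Fix $\pi$ with
$\pi^{p-1}=-p$, and write $\wh c$ for the Teichm\"uller lift of $c$.

Let $L(\bar f;T)$ be the $L$-function of the exponential sums of $\bar f$ on
the complement of its poles. It is a polynomial of degree $n$. Its slopes are
symmetric about $1/2$ and do not depend on the nontrivial character of $\F_p$.
When $\ell\mid b$, the numerator of the zeta function of $X_{\bar f,\ell}$ is
\begin{equation}\label{E:zeta}
 \prod_{c\in\F_{p^\ell}^\times}L(c\bar f;T).
\end{equation}

\subsection{The Dwork operator}

For rational $\rho\ge0$, let $\cO_\rho$ and $\Omega_\rho$ be the analytic
functions and forms on the affinoid $U_\rho=\{v(f)\ge-\rho\}$ over $\C_p$. They
are the completions of $R\otimes\C_p$ and $\Omega\otimes\C_p$ for the norms in
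which the partial fractions are orthogonal, $1$ and $\omega_{j,0}$ have
valuation $0$, and $t_j^{-i}$ and $t_j^{-i-1}dt_j$ have valuation
$-\rho i/d_j$. By Lemma~\ref{L:division}, $d\circ\quo$ raises valuations by at
least $\rho$. So for $v(\lambda)<\rho$ the map $\nabla_\lambda$ is injective
and $\Omega_\rho=V_{\C_p}\oplus\nabla_\lambda\cO_\rho$, with projection
\[
 \red_\lambda=\sum_{k\ge0}(-\lambda)^{-k}\rem\circ(d\circ\quo)^k .
\]

Let $\varphi(x)=x^p$, and let $\varphi_*$ denote the trace on functions and on
forms. For $\rho<1$, the preimage under $\varphi$ of the affinoid
$U^\sigma_\rho$ of $f^\sigma$ is $U_{\rho/p}$. Put
\[
 \lambda'=-\frac{\lambda^p}{p},\qquad \delta=\frac{2p-1}{p^2(p-1)},\qquad
 f_1=\frac{\varphi^*f^\sigma-f^p}{p},
\]
\[
 E=\exp(\lambda f-\lambda'\varphi^*f^\sigma)
 =\exp\Bigl(\lambda f+\frac{(\lambda f)^p}{p}\Bigr)\exp(\lambda^pf_1)
 =\sum_{\nu\ge0}E_\nu\lambda^\nu .
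\]
By Dwork's estimate, the coefficient of $z^\nu$ in $\exp(z+z^p/p)$ has
valuation at least $-\nu\delta$. On $U_{\rho/p}$ we have $v(f_1)\ge-2\rho$,
because $v(t_j^{-p}\varphi^*t_j^\sigma-1)\ge1-\rho$ there. In particular
$v(E_\nu)\ge-\nu\delta$ on $U_0$.

Suppose that $\delta<v(\lambda)<3/(2p)$, and take $\rho$ slightly larger than
$\max\{0,v(\lambda')\}$. Then $v(\lambda)-\rho/p>\delta$ and
$pv(\lambda)-2\rho>1/(p-1)$, so $E$ converges on $U_{\rho/p}$. The operator
$\psi_\lambda=\varphi_*\circ E$ intertwines $d+\lambda\,df$ with
$d+\lambda'df^\sigma$. Let
\[
 \Phi(\lambda)=\sum_{\nu\in\Z}\Phi_\nu\lambda^\nu
\]
be the matrix of $\red_{\lambda'}\circ\,\psi_\lambda:V\to V^\sigma$. It is
analytic on the annulus $\delta<v(\lambda)<3/(2p)$, which contains $\pi$.

For $\lambda=\pi\wh c$ we have $\lambda'=\pi\wh c^{\,p}$. Let $\psi$ be the
composite of the $b$ operators attached to $(f^{\sigma^t},\pi\wh c^{\,p^t})$.
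The Dwork--Monsky--Reich trace formula (see \cite{Reich,Robba} and
\cite[\S2]{ZhuHodge}) states that
$L(c\bar f;T)=\det(1-T\psi\mid\Omega_\rho)/\det(1-T\psi\mid\cO_\rho)$. Hence
\begin{equation}\label{E:trace}
 L(c\bar f;T)=\det\bigl(1-T\,\Phi^{\sigma^{b-1}}(\pi\wh c^{\,p^{b-1}})\cdots
 \Phi^\sigma(\pi\wh c^{\,p})\,\Phi(\pi\wh c)\bigr).
\end{equation}

\begin{lemma}\label{L:Cartier}
The entries of $\Phi_\nu$ lie in $W[1/p]$, and $v(\Phi_\nu)\ge-\nu\delta$. If
$0\le\nu<p$ and $\alpha=(j,i)$ with $i<d_j$, then
\begin{equation}\label{E:Cartier}
 (\Phi_\nu)_{\alpha\beta}\equiv\frac{1}{\nu!}\,r_{j,\,pi-\nu d_j}(\omega_\beta)
 \pmod p .
\end{equation}
\end{lemma}

\begin{proof}
For $v(\lambda)<1/p$ we may take $\rho=0$. This gives
\[
 \Phi_\nu\omega=\sum_{k\ge0}p^k\rem\circ(d\circ\quo)^k\varphi_*(E_{\nu+pk}\omega).
\]
The $k$-th term has valuation at least $k-(\nu+pk)\delta$, and $p\delta<1/2$.
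This proves the bound. It also shows that, for $0\le\nu<p$,
$\nu!\,\Phi_\nu\omega\equiv\rem\varphi_*(f^\nu\omega)\pmod p$.
The trace preserves residues, and $\varphi^*u_j^\sigma=u_j^p$ in
characteristic $p$. Therefore, after reduction modulo $p$,
\[
 r^\sigma_{j,k}(\varphi_*(f^\nu\omega))=r_{j,\,pk-\nu d_j}(\omega).
\]
This vanishes for $k>d_j$, so the reduction of $\varphi_*(f^\nu\omega)$ lies in
that of $V^\sigma\oplus W\,df^\sigma$. On this module $r^\sigma_\alpha$ is the
$\alpha$-coordinate of $\rem$, because $i<d_j$.
\end{proof}

\subsection{The formula}

\begin{proposition}\label{P:formula}
There is a matrix $B$ over $W$ such that
\begin{equation}\label{E:formula}
 \Phi(\lambda)=Z^\sigma(\lambda')^{-1}\lambda^{ph}B\lambda^{-h}Z(\lambda).
\end{equation}
It satisfies $BN=-NB$, and $B_{\alpha\beta}=0$ unless
$ph_\alpha-h_\beta\in\Z_{\ge0}$. Moreover:
\begin{enumerate}
\item $\Phi$ is a power series, and
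$\ord_\lambda\Phi_{\alpha\beta}\ge ph_\alpha-h_\beta$.
\item If $v(\lambda)=v(\pi)$ and $M\le3(p-1)/2$ is an integer, then
$\Phi(\lambda)\equiv\sum_{\nu<M}\Phi_\nu\lambda^\nu\pmod{\pi^M}$, and these
$\Phi_\nu$ are integral.
\item $\lambda^{-ph}\Phi=B\lambda^{-h}Z+O(\lambda^k)$, where
$k=\lfloor(p-1)/d_{\max}\rfloor$.
\item For $i<d_j$, row $(j,i)$ of $B$ has just one nonzero entry modulo $p$,
namely $1/\lfloor pi/d_j\rfloor!$ in column $(j,\,pi\bmod d_j)$. If
$p\nmid\deg f$, the $(1,1)$-block of $B$ is $-1$ modulo $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $(\vartheta+p\lambda'f^\sigma)\psi_\lambda(\omega)
=\psi_\lambda(\lambda f\omega)$, and $\vartheta+p\lambda'f^\sigma$ commutes
with $d+\lambda'df^\sigma$. So \eqref{E:connection} gives
\[
 \vartheta\Phi=\Phi(\lambda A-h)-p(\lambda'A^\sigma-h)\Phi .
\]
On the annulus $1/(p-1)<v(\lambda)<3/(2p)$, define $B$ by \eqref{E:formula}.
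By Lemma~\ref{L:zero} it is a convergent Laurent series in $\lambda^{1/D}$, and
$\vartheta B=NB+BN$. The map $B\mapsto NB+BN$ is nilpotent. Hence $B$ is
constant and $BN=-NB$. The nonzero block of $N$ is invertible, so this relation
forces the $(0,1)$-block of $B$ to vanish. Since $\lambda^{ph}B\lambda^{-h}$
involves only integral powers of $\lambda$, the assertion about
$B_{\alpha\beta}$ follows.

The power series $K=\lambda^{ph}B\lambda^{-h}Z$ satisfies the bound in (1), and
its rows of positive weight are $O(\lambda^k)$. We have
$\Phi=(1-Z_1^\sigma\lambda'+O(\lambda^{2p}))K$. Thus $\Phi-K=O(\lambda^p)$, and
its rows of weight one are $O(\lambda^{p+k})$ because the $(1,0)$-block of
$Z_1$ vanishes. This proves (1) and (3).

If $\nu<1/\delta$, then $v(\Phi_\nu)>-1$, so $\Phi_\nu$ is integral. If
$\nu\ge1/\delta$, then
$v(\Phi_\nu\pi^\nu)\ge\nu(p-1)/p^2\ge(p-1)^2/(2p-1)>3/2$. This proves (2).

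By (3) and the vanishing of the $(1,0)$-block of $Z_1$, the entry
$B_{\alpha\beta}$ is the coefficient of $\lambda^{ph_\alpha-h_\beta}$ in
$\Phi_{\alpha\beta}$. So it lies in $W$. Part (4) now follows from
\eqref{E:Cartier} and $BN=-NB$.
\end{proof}

\section{Hasse determinants and the generic polygon}
\label{S:Hasse}

Here we define the functions $H_r$, prove that they are nonzero, and show that
they detect the lowest polygon. Let $\Theta$ be the set of all $i/d_j$ with
$0\le i\le d_j$.

\subsection{Determinants independent of $p$}

\begin{definition}\label{D:Hasse}
Let $r\in(\Z/D\Z)^\times$ and $\theta\in\Theta\setminus\{1\}$. Put
$I_\theta=\{(j,i)\mid1\le i\le\theta d_j\}$. Let $n_{j,i}$ be the largest
integer that is at most $\theta d_j$ and congruent to $ri$ modulo $d_j$. Let
$\tilde u_j=(f/a_{j,d_j})^{-1/d_j}=t_j+\cdots$. Define
\[
 H_{r,\theta}=\det\Bigl(\Res_{P_j}\tilde u_j^{\,n_{j,i}}\,
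 t_{j'}^{-i'-1}dt_{j'}\Bigr)_{(j,i),(j',i')\in I_\theta},
 \qquad H_r=\prod_{\theta}H_{r,\theta}.
\]
\end{definition}

These are regular functions on $\cM$, visibly invariant under $f\mapsto cf$.
After a triangular change of columns, $H_{r,\theta}$ is a unit times
$\det(r_{j,n_{j,i}}(\omega_\beta))$. The numbers $r_{j,k}(\omega_\beta)$ with
$k<0$ are a form of the classical Grunsky coefficients.

\begin{example}
Let all $d_j=3$ and $r=2$. Up to sign, $H_r$ is the determinant of a symmetric
$m\times m$ matrix. Its diagonal entries are
$(3a_{j,1}a_{j,3}-a_{j,2}^2)/(9a_{j,3}^2)$. Its other entries are
$(P_j-P_{j'})^{-2}$ for $j,j'<m$, and $-1$ in the last row and column. For
$m=2$ this is, up to a unit, the polynomial computed in \cite[\S4.4]{MZ}.
\end{example}

\begin{lemma}\label{L:nonzero}
If $p>d_{\max}$, then $H_r$ is nonzero on $\cM_{\F_p}$.
\end{lemma}

\begin{proof}
Since $\cM_{\F_p}$ is irreducible, it suffices to treat each $H_{r,\theta}$.

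First let $m=1$, drop the index $j$, and take
$f=x^d+\sum_{s=2}^{d-1}b_sx^{d-s}$. No $n_i$ is zero, and the rows of
$(r_{n_i}(\omega_{i'}))$ with $n_i>0$ are distinct unit vectors. Removing them
leaves a determinant $\det(r_{-a}(\omega_{i'}))$ with distinct $a\ge1$, distinct
$i'\ge1$, and $a+i'<d$. Modulo the square of the ideal generated by the $b_s$,
\[
 r_{-a}(\omega_{i'})=\Res_\infty(f^{a/d}\omega_{i'})\equiv\frac ad\,b_{a+i'}.
\]
The determinant $\det(b_{a+i'})$ is nonzero in every characteristic. Indeed,
the order-preserving matching is the only one that maximizes
$\sum(a+i')^2$, so its monomial cannot cancel.

For general $m$ we reduce to the diagonal blocks, as Li and Zhu do in
\cite{LZ}. Choose polynomials $g_j$ of degree $d_j$ as above, with nonzero
determinants, and put $f=\sum_jg_j(\varepsilon/t_j)$. Use the coordinates
$z_j=t_j/\varepsilon$, which only rescales rows and columns. In the expansion
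at $P_j$ we have $f\equiv g_j(1/z_j)$ and $z_{j'}^{-i'-1}dz_{j'}\equiv0$ modulo
$\varepsilon$ for $j'\ne j$. So the matrix is block diagonal and invertible at
$\varepsilon=0$.
\end{proof}

\subsection{The generic polygon}

Put $s_p(0)=0$ and $s_p(1)=p-1$. For $\theta\in\Theta\cap(0,1)$, let $\theta'$
be the element of $\Theta\cap(0,1)$ with $p\theta'\equiv\theta\pmod\Z$, and put
\[
 s_p(\theta)=\begin{cases}
 \lfloor(p-1)\theta\rfloor&\text{if }\theta'<\theta,\\
 \lceil(p-1)\theta\rceil&\text{otherwise.}\end{cases}
\]
Let $\GP$ be the polygon with slopes $s_p(h_\alpha)/(p-1)$, $\alpha\in I$. For
$m\le2$ these are the slopes found in \cite{Zhu04,BF,Liu,MZ}. Since
$s_p(\theta)+s_p(1-\theta)=p-1$, the polygon ends at $(n,n/2)$.

\begin{proposition}\label{P:generic}
Let $p>\max\{3,2\Delta\}$ and $p\equiv r\pmod D$. For every
$\bar f\in\cM(\Fbar_p)$, the Newton polygon of $L(\bar f;T)$ lies on or above
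$\GP$, with equality if and only if $H_r(\bar f)\ne0$.
\end{proposition}

\begin{proof}
Enlarge $\F_q$ and lift $\bar f$ so that Section~\ref{S:Dwork} applies. Fix
$\theta\in\Theta\setminus\{1\}$, with successor $\theta^+$ in $\Theta$. Put
$\chi_\alpha=1$ if $h_\alpha>\theta$, and $\chi_\alpha=0$ otherwise. Put
\[
 k_\alpha=\lceil ph_\alpha-\theta\rceil-\chi_\alpha .
\]
Since $h_\beta\le\theta+\chi_\beta$, Proposition~\ref{P:formula}(1) and (2)
show that row $\alpha$ of the matrix
$\Phi'=(\pi^{\chi_\beta-\chi_\alpha}\Phi_{\alpha\beta}(\pi))$ is divisible by
$\pi^{k_\alpha}$. We may use $\Phi'$ in place of $\Phi(\pi)$ in
\eqref{E:trace}. Taking exterior powers, we see that the Newton polygon lies on
or above the polygon $\Pi_\theta$ with slopes $k_\alpha/(p-1)$.

If $h_\alpha=\theta$, then $k_\alpha=\lceil(p-1)\theta\rceil$. If
$h_\alpha=\theta^+=i/d_j$, then $0<\theta^+-\theta\le1/d_j$, so
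$k_\alpha=\lfloor(p-1)\theta^+\rfloor$. Since $(p-1)(\theta^+-\theta)\ge2$,
\begin{equation}\label{E:gap}
 \lceil(p-1)\theta\rceil<\lfloor(p-1)\theta^+\rfloor .
\end{equation}
So $k_\alpha$ is nondecreasing in $h_\alpha$, and $\Pi_\theta$ passes through
$(n_\theta,S_\theta/(p-1))$, where
\[
 n_\theta=\#\{\alpha\mid h_\alpha\le\theta\},\qquad
 S_\theta=\sum_{h_\alpha\le\theta}\lceil ph_\alpha-\theta\rceil .
\]
Suppose that $\theta^+<1$. When $\theta$ is replaced by $\theta^+$, an old term
of this sum drops by one if $ph_\alpha\equiv\theta^+\pmod\Z$, and is otherwise
unchanged. The weights $\theta^+$ and $(\theta^+)'$ have the same denominator,
and hence the same multiplicity. Thus
$S_{\theta^+}-S_\theta=(n_{\theta^+}-n_\theta)s_p(\theta^+)$. As $S_0=0$, the
points $(n_\theta,S_\theta/(p-1))$ lie on $\GP$ and include all its interior
vertices. A segment of $\GP$ whose slope is rounded up belongs to the
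$\Pi_\theta$ of its right end. One whose slope is rounded down belongs to the
$\Pi_\theta$ of its left end. This proves the lower bound.

By convexity, equality holds if and only if the Newton polygon passes through
all these points. By \eqref{E:gap}, the matrix
$\pi^{-S_\theta}\bigwedge^{n_\theta}\Phi'$ is integral, and modulo $\pi$ all its
rows vanish except the one indexed by $\{\alpha\mid h_\alpha\le\theta\}$. The
product of its conjugates therefore has a unit eigenvalue exactly when the
diagonal entry in that row is a unit. For $\alpha=(j,i)$ with
$h_\alpha\le\theta$, we have $k_\alpha\le p-2$ and $pi-k_\alpha d_j=n_{j,i}$,
where $n_{j,0}=0$. By \eqref{E:Cartier}, the diagonal entry is congruent modulo
$\pi$ to a unit times
$\det(r_{j,n_{j,i}}(\omega_\beta))_{h_\alpha,h_\beta\le\theta}$. The rows of
weight zero are unit vectors, so this is a unit times $H_{r,\theta}(\bar f)$.
\end{proof}

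\section{Frobenius and the differential Galois group}
\label{S:Galois}

For special $f$, the approximation in Proposition~\ref{P:formula}(3) does not
by itself determine the slopes. Its leading minors may vanish identically, and
the factorials in $B$ vary irregularly with $p$. In this section we overcome
both problems by placing the Frobenius matrix in a fixed algebraic group.

\subsection{Notation}

Fix $f$, $L$ and $\sigma$ as in Theorem~\ref{T:all}, and let $b$ be the order
of $\sigma$. From now on $V,h,N,A,Z,Z_\infty$ denote the direct sums over
$t\in\Z/b\Z$ of the corresponding objects for $f^{\sigma^t}$, taken over
$\Qbar$. Put $Y=\lambda^{-h}Z$. The \emph{weight spaces} are the eigenspaces
of $h$. Let $S$ be the torus of matrices that are scalar on each weight space.

A \emph{place} is an embedding $\Qbar\to\C_p$ that induces an unramified prime
$\kp$ of $L$ with Frobenius element $\sigma$. By Chebotarev's theorem, places
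exist for infinitely many $p$. An object is \emph{fixed} if it is defined over
$\Qbar$ independently of the place. All assertions are meant for $p$
sufficiently large, so any finitely many fixed nonzero numbers are units. A
matrix is \emph{unimodular} if it and its inverse are integral.

At a place, let $\Phi$ map the summand $t$ to the summand $t+1$ by the
Frobenius matrix of $f^{\sigma^t}$. By \eqref{E:trace}, the valuations of the
eigenvalues of $\Phi(\pi)$ are the slopes of $L(f\bmod\kp;T)$, each repeated
$b$ times. Choose compatible powers $\pi^s$ for $s\in\Q$. Put
$\varpi^s=\pi^{(p-1)s}$ and $(\lambda')^s=\lambda^{ps}\varpi^{-s}$. Then
\eqref{E:formula} reads
\begin{equation}\label{E:YFY}
 \Phi(\lambda)=Y(\lambda')^{-1}FY(\lambda),\qquad F=\varpi^hB,\qquad FN=pNF .
\end{equation}
Let $B^\circ$ be $B$ with its $(1,0)$-block deleted. By
Proposition~\ref{P:formula}, both are unimodular, and
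\begin{equation}\label{E:w}
 B^\circ\equiv\gamma w\pmod p,\qquad B^\circ h(B^\circ)^{-1}=whw^{-1}.
\end{equation}
Here $\gamma\in S(\Z_p)$, and $w$ is a permutation matrix that permutes the
weight spaces. It is fixed, because $\sigma$ determines $p$ modulo $D$. Let $e$
be its order.

Let $\cP$ be the field of Puiseux series in $\lambda$ over $\Qbar$, and let
$\cA\subset\cP$ be the algebraic closure of $\Qbar(\lambda)$. Let
$x=\sum x_s\lambda^s\in\cP$, and suppose that an element $\tilde x\in\C_p$ is
given at each place. We write $\tilde x\sim x$ if, for each $M$,
\[
 \tilde x\equiv\sum_{s<M}x_s\pi^s\pmod{\pi^M}\qquad\text{for all large }p .
\]
The series $x$ is then unique. The relation respects sums, products, and
inverses of nonzero series. If $x\ne0$, then
$v(\tilde x)=\ord_\lambda(x)/(p-1)$ for large $p$. If $v(\tilde x)$ is bounded
below by a positive constant, then $\tilde x\sim0$. By Eisenstein's theorem, a
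series $x\in\cA$ has integral coefficients for large $p$, so $x(\pi)\sim x$.
Proposition~\ref{P:formula}(2) and (3) give
\begin{equation}\label{E:approx}
 \tilde Y:=B^{-1}\pi^{-ph}\Phi(\pi)\sim Y .
\end{equation}

\subsection{The group and its normalizer}

\begin{lemma}\label{L:group}
There are a connected reductive group $G\subseteq\GL(V)$ over $\Qbar$, whose
Lie algebra $\kg$ contains $N$, and a factorization $Y=yg$ with
$y\in G(\cP)$ and $g\in\GL(V)(\cA)$. No nonzero regular function on $G_\cA$
vanishes at $y$.
\end{lemma}

\begin{proof}
Let $G$ be the differential Galois group of $\cA(\lambda^NY)$ over $\cA$. It is
connected because $\cA$ is algebraically closed. The function $f$ is a finite
map from the complement of its poles to the affine line. So the direct image
$\mathcal D$-module $f_+\cO$ is semisimple: it is the middle extension of a
connection with finite monodromy. Its Fourier transform is
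$\Omega[\lambda]/\nabla_\lambda R[\lambda]$ with connection
$\partial_\lambda+f$, which is therefore semisimple as well. Hence $G$ is
reductive.

The Galois group of $\cA(\lambda^NY,\log\lambda)$ is $G\times\mathbb G_a$,
since these two groups have no nontrivial common quotient. Translating
$\log\lambda$ shows that $N\in\kg$. By the torsor theorem
\cite[Theorem 1.28]{vdPS}, the Zariski closure of $(\lambda^NY,\log\lambda)$
over $\cA$ is $Gg\times\mathbb G_a$ for some $g$. Applying
$(x,l)\mapsto(\exp(-lN)x,l)$ shows that the closure of $Y$ is $Gg$.
\end{proof}

A reductive group is determined by its invariant tensors
\cite[Proposition 3.1]{Deligne}. So we may fix a finite direct sum $\cW$ of
spaces $V^{\otimes i}\otimes V^{*\otimes i'}$ such that $G$ is the pointwise
stabilizer of $\cT=\cW^G$. The stabilizer $\wh G$ of the subspace $\cT$ is the
normalizer of $G$. We let $\GL(V)$ and its Lie algebra act on $\cW$ without
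change of notation.

For $s\in\cW$, put $\xi_s=Y^{-1}s$. By Lemma~\ref{L:group}, $\xi_s$ is
algebraic if and only if $s\in\cT$. In that case $\xi_s=g^{-1}s$ and $Ns=0$, so
$\xi_s$ solves
\begin{equation}\label{E:tensor}
 \vartheta\xi=(h-\lambda A)\xi .
\end{equation}
This equation is singular only at $0$ and $\infty$. Hence, for $s\in\cT$, the
algebraic solution $\xi_s$ is a Laurent polynomial in $\lambda^{1/D}$.

\begin{lemma}\label{L:normalize}
We have $F\in\wh G(\C_p)$.
\end{lemma}

\begin{proof}
Let $s\in\cT$, and put
$\xi=Y^{-1}F^{-1}s=\Phi(\lambda)^{-1}\xi_s(\lambda')$. Since $NF^{-1}s=0$, it
solves \eqref{E:tensor}. The determinant of $\Phi$ is a monomial times
$\exp((\lambda-\lambda')\Tr A)$, and $\lambda\mapsto-\lambda$ inverts this
exponential. Therefore $\Phi^{-1}$ and $\xi$ have at most a pole at $0$ and
converge for $v(\lambda)>\delta$.

On the annulus $\delta<v(\lambda)<1/(p-1)$ we may form $Z_\infty\xi$. By
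Lemma~\ref{L:infinity}, each coordinate $z=\sum z_i\lambda^i$ of it satisfies
$\vartheta z=(k-c\lambda)z$. Here $(k,c)\in\Q\times\Qbar$ belongs to a fixed
finite set. If $c\ne0$, then $c$ is a unit and $(i-k)z_i=-cz_{i-1}$. A nonzero
$z_i$ would give $v(z_{i+t})\le v(z_i)-v(t!)$ for all $t\ge0$, contradicting
convergence. So $z=0$ in this case. If $c=0$, then $z$ is a monomial. Since
$Z_\infty^{-1}$ is a series in $1/\lambda$, the exponents of $\xi$ are bounded
above. Thus $\xi$ is a Laurent polynomial.

Write $F^{-1}s=\sum c_is_i$ with $s_i\in\cW$ and $c_i\in\C_p$ linearly
independent over $\Qbar$. Each $\xi_{s_i}$ is then a Laurent polynomial, so
$s_i\in\cT$.
\end{proof}

\begin{lemma}\label{L:h}
We have $h\in\Lie\wh G$ and $B,B^\circ\in\wh G(\C_p)$. Moreover
$F=\kappa\,\varpi^hB^\circ\kappa^{-1}$ for some $\kappa\in\wh G(\C_p)$ with
$\kappa\equiv1\pmod p$.
\end{lemma}

\begin{proof}
Write $B_{\theta\theta'}$ for the blocks of $B$. The equation
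$\Xi B_{00}=\varpi B_{10}+\varpi B_{11}\Xi$ has a solution $\Xi\equiv0\pmod p$,
obtained by iteration. Regard $\Xi$ as a $(1,0)$-block, and put $\kappa=1+\Xi$.
Then $F=\kappa\varpi^hB^\circ\kappa^{-1}$.

Let $\bar h=e^{-1}\sum_{i<e}w^ihw^{-i}$. By \eqref{E:w},
$(\varpi^hB^\circ)^e=\varpi^{e\bar h}(B^\circ)^e$, and the second factor is
unimodular and commutes with $\bar h$. Consider the operator that acts on each
generalized eigenspace of $F$ by the valuation of the eigenvalue. It equals
$\kappa\bar h\kappa^{-1}=\bar h-\Xi$. It preserves every $F$-stable subspace of
$\cW_{\C_p}$, and in particular $\cT_{\C_p}$. So the fixed map $\cT\to\cW/\cT$
induced by $\bar h$ vanishes modulo infinitely many primes, and is zero. Hence
$\bar h$ and $\Xi$ preserve $\cT_{\C_p}$, and $\kappa=\exp\Xi\in\wh G(\C_p)$.

At a prime that splits completely in $L$, the block diagonal sum of the
Frobenius matrices of the $f^{\sigma^t}$ satisfies \eqref{E:YFY} and
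\eqref{E:w}, with the same $Y$ and with $w=1$. The proof of
Lemma~\ref{L:normalize} and the argument just given apply to it, and show that
$h\in\Lie\wh G$. Thus $\varpi^h\in\wh G(\C_p)$, and the remaining assertions
follow.
\end{proof}

\subsection{A normal form for Frobenius}

We use the following theorem \cite[Theorem 3.3]{BMRT}. Let a reductive group
over an algebraically closed field act on an affine variety, and let $\chi$ be
a cocharacter. If $\lim_{z\to0}\chi(z)x$ exists and lies in the orbit of $x$,
then it equals $ux$ for some $u$ with $\lim_{z\to0}\chi(z)u\chi(z)^{-1}=1$.

\begin{proposition}\label{P:normal}
The factorization $Y=yg$ can be chosen so that
\[
 \kappa^{-1}g(\pi)\,\Phi(\pi)\,g(\pi)^{-1}\kappa=\varpi^hB^\circ\tilde y,
 \qquad \tilde y\in G(\C_p),\qquad \tilde y\sim y .
\]
\end{proposition}

\begin{proof}
For $s\in\cT_{\C_p}$, equation \eqref{E:YFY} gives
$\Phi(\lambda)\xi_s(\lambda)=\xi_{Fs}(\lambda')$. Both $\xi_s$ and $\xi_{Fs}$
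are Laurent polynomials, so we may evaluate at $\pi$:
\begin{equation}\label{E:evaluate}
 \Phi(\pi)g(\pi)^{-1}s=g(\pi)^{-1}Fs .
\end{equation}

Fix a basis $(s_k)$ of $\cT$ with $hs_k=\eta_ks_k$, and put
$s_k'=\lambda^{-h}g^{-1}s_k$. Taking $s=B^{-1}s_k$ in \eqref{E:evaluate} gives
\[
 \varpi^{\eta_k-h}s_k'(\pi)=B\bigl(\tilde Yg(\pi)^{-1}\bigr)B^{-1}s_k\sim s_k .
\]
The last relation holds because $\tilde Yg(\pi)^{-1}\sim y$, the element $y$
fixes $\cT$, and $B$ is unimodular and preserves $\cT_{\C_p}$. It follows that
the components of $s_k'$ of $h$-eigenvalue greater than $\eta_k$ vanish, and
that its component of eigenvalue $\eta_k$ is $s_k$.

Let $\GL(V)\times\mathbb G_m$ act on tuples of tensors over $\cA$, where
$z\in\mathbb G_m$ multiplies the $k$-th entry by $z^{D\eta_k}$. Under the
cocharacter $z\mapsto(z^{-Dh},z)$, the tuple $(s_k')$ tends to $(s_k)$, which
lies in its orbit. The theorem quoted above gives a matrix $u$ over $\cA$ with
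$us_k'=s_k$ for all $k$, and with $(u-1)_{\alpha\beta}=0$ unless
$h_\alpha<h_\beta$. Then $u\lambda^{-h}\in G(\cA)g$, so we may take
$g=u\lambda^{-h}$.

By \eqref{E:evaluate}, the matrix $F^{-1}g(\pi)\Phi(\pi)g(\pi)^{-1}$ fixes
$\cT$, and so lies in $G(\C_p)$. It equals
\[
 B^{-1}\bigl(\varpi^{-h}u(\pi)\varpi^h\bigr)B\cdot\tilde Yg(\pi)^{-1}\sim y,
\]
since $\varpi^{-h}u(\pi)\varpi^h\sim1$. Take $\tilde y$ to be its conjugate by
$\kappa^{-1}$.
\end{proof}

\subsection{Two lemmas on representations}

The first lemma will remove the dependence on the factorials in $B$. Let $\cS$
be the group of unimodular elements of $\wh G(\C_p)$ that preserve each weight
space and are scalar modulo $p$ on each. For a given $k$, fix an isotypic
decomposition
\[
 \textstyle\bigwedge^kV=\bigoplus_aV_a\otimes M_a,
\]
where the $V_a$ are pairwise nonisomorphic irreducible representations of $G$.
Fix bases of $V_a$ and $M_a$.

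\begin{lemma}\label{L:Levi}
Let $\tilde h\in\Lie\wh G$ be a fixed semisimple matrix, with eigenvalues in
$D^{-1}\Z$, whose eigenspaces are the weight spaces. Let $\km$ be its
centralizer in $\kg$.
\begin{enumerate}
\item On $V_a\otimes M_a$ it acts as $h'\otimes1+1\otimes h''$, where $h'$ and
$h''$ are fixed and semisimple with eigenvalues in $D^{-1}\Z$, and the least
eigenvalue of $h'$ is $0$. The space $V_a^0=\ker h'$ is an irreducible
$\km$-module. Let $P$ be the spectral projector onto it.
\item Every $\nu\in\cS$ acts on $V_a\otimes M_a$ as $\nu'\otimes\nu''$, where
both factors are unimodular, $\nu''$ commutes with $h''$, and
$\varpi^{h'}\nu'\equiv P\pmod{p^{1/D}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A connected group acts trivially on a torus, so the derivation
$\operatorname{ad}\tilde h$ kills the center of $\kg$. It therefore equals
$\operatorname{ad}x$ for a semisimple $x\in[\kg,\kg]$, and $\tilde h-x$ commutes
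with $G$. We take $h'$ to be $x$ minus its least eigenvalue on $V_a$. Let
$\kg_{<0}$ be the sum of the negative eigenspaces of $\operatorname{ad}x$. By
highest weight theory, $V_a^0$ is the subspace killed by $\kg_{<0}$, and the
$V_a^0$ are pairwise nonisomorphic irreducible modules for the Levi subalgebra
$\km$. This proves (1).

An element $\nu\in\cS$ commutes with $\tilde h$ and normalizes $\kg$. So it
preserves $\bigoplus_aV_a^0\otimes M_a$. On this space $\km$ generates the
algebra $\prod_a\operatorname{End}(V_a^0)$. Now $\km$ preserves the weight
spaces of $V$, so $\nu$ commutes modulo $p$ with a fixed basis of $\km$. Hence
it commutes modulo $p$ with the matrix units of this algebra.

Since $\nu$ is unimodular and permutes the isotypic components, it must
preserve each of them. By the Skolem--Noether theorem it acts on
$V_a\otimes M_a$ as $\nu'\otimes\nu''$, and we may scale both factors to be
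unimodular. Conjugation by them changes $h'$ and $h''$ by scalars, which vanish
by comparison of traces. Finally, $\nu'$ is a unit scalar modulo $p$ on
$V_a^0$, and we rescale to make this scalar $1$. Since
$\varpi^{h'}\equiv P\pmod{p^{1/D}}$, part (2) follows.
\end{proof}

The second lemma prevents the leading terms from canceling.

\begin{lemma}\label{L:trace}
Let $\rho_0,\dots,\rho_{e-1}$ be irreducible representations of $G$ on one
vector space, and let $P_0,\dots,P_{e-1}$ be fixed nonzero endomorphisms of it.
Then $\Tr\bigl(P_0\rho_0(y)\cdots P_{e-1}\rho_{e-1}(y)\bigr)\ne0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:group}, it suffices to show that the trace is not identically
zero on $G$. Let $\chi$ be a regular cocharacter. As $z\to0$, the leading
coefficient of $\rho_i(\chi(z))$ is a projector $v_iv_i^*$ of rank one. At the
point $x_1\chi(z)x_2$, the coefficient of the lowest possible power of $z$ in
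the trace is
\[
 \prod_{i\in\Z/e\Z}v_{i-1}^*\,\rho_{i-1}(x_2)\,P_i\,\rho_i(x_1)\,v_i .
\]
By irreducibility, each factor is a nonzero function of $(x_1,x_2)$. Since
$G\times G$ is an irreducible variety, the product is nonzero.
\end{proof}

\section{Main results}
\label{S:main}

We now combine the preceding sections, and then show that the theorems cannot
be extended in two natural directions.

\subsection{Proof of Theorem~\ref{T:generic}}

Since $H_r(cf)=H_r(f)$, Proposition~\ref{P:generic} applies in the same way to
every factor of \eqref{E:zeta}. So $\NP(X_{f,\ell})$ lies on or above the
dilation of $\GP$ by $p^\ell-1$, with equality exactly when $H_r(f)\ne0$. By
Lemma~\ref{L:nonzero}, equality occurs for some $f$. This proves (1).

Let $f\in\cM(\Qbar)$. If every $H_r(f)$ is nonzero, then these numbers are units
at all primes above large $p$, and (1) gives genericity. If $H_r(f)=0$, then by
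(1) the reduction is not generic for any large $p\equiv r\pmod D$. There are
infinitely many such $p$ by Dirichlet's theorem. This proves (2). \qed

\subsection{Proof of Theorem~\ref{T:all}}

We use the notation of Section~\ref{S:Galois}. The \emph{least slope} of a
matrix is the least valuation of an eigenvalue.

By \eqref{E:w} and Lemma~\ref{L:h}, the equations that define $Sw\cap\wh G$ are
solvable modulo infinitely many primes. So there is a fixed
$w_0\in Sw\cap\wh G$, and $B^\circ w_0^{-1}\in\cS$. Let $\tau$ be conjugation
by $w_0$. It preserves $G$ and $\cS$, and $w_0^e\in\cS$. Put $h_i=\tau^i(h)$.
These commuting matrices satisfy the hypothesis of Lemma~\ref{L:Levi}.

Raise the matrix of Proposition~\ref{P:normal} to the power $e$, move every
$w_0$ to the right, and conjugate by $w_0^e$. We find that $\Phi(\pi)^e$ is
conjugate to
\begin{equation}\label{E:product}
 \prod_{i=0}^{e-1}\varpi^{h_i}\nu_i\,\tau^{i+1}(\tilde y),\qquad\nu_i\in\cS .
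\end{equation}
Let $\rho$ be the representation of $G$ on $V_a$. By Lemma~\ref{L:Levi}, the
product \eqref{E:product} acts on $V_a\otimes M_a\subseteq\bigwedge^kV$ as
$\Psi'\otimes\Psi''$, where
\[
 \Psi'=\prod_i\varpi^{h_i'}\nu_i'\,\rho(\tau^{i+1}\tilde y),\qquad
 \Psi''=\prod_i\varpi^{h_i''}\nu_i''.
\]

The $h_i''$ commute with every $\nu_j''$. They also commute with one another,
since their commutators are scalars of trace zero. So the least slope of
$\Psi''$ is the least eigenvalue $\mu(a)$ of $\sum_ih_i''$, a fixed rational
number.

For the other factor, Lemma~\ref{L:Levi} gives
\[
 \Psi'\sim Q:=\prod_iP_i\,\rho(\tau^{i+1}y).
\]
The matrix $Q$ over $\cP$ does not depend on the place. By Lemma~\ref{L:trace}
it is not nilpotent. If $\det(1-TQ)=\sum q_iT^i$, then
$\mu'(a)=\min_{i\ge1}\ord_\lambda(q_i)/i$ is therefore a fixed rational number.
Comparing characteristic polynomials shows that $\Psi'$ has least slope
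$\mu'(a)/(p-1)$.

Thus the least slope of $\bigwedge^k\Phi(\pi)$ is
\[
 \frac1e\min_a\Bigl(\mu(a)+\frac{\mu'(a)}{p-1}\Bigr).
\]
For large $p$, the minimum is attained at the lexicographically least pair
$(\mu(a),\mu'(a))$. This least slope is the sum of the $k$ smallest valuations
of eigenvalues of $\Phi(\pi)$. Taking differences in $k$ shows that every slope
of $L(f\bmod\kp;T)$ has the required form. Part (1) follows from
\eqref{E:zeta}.

For part (2), let $c\in\Fbar_p^\times$ and put $\lambda_t=\pi\wh c^{\,p^t}$.
The fixed Puiseux series above have exponents with a common denominator.
Choosing a Teichm\"uller root of $\wh c$ of that order defines their values at
all $\lambda_t$, compatibly with $\lambda_t'=\lambda_{t+1}$. Equation
\eqref{E:evaluate} and the last step in the proof of
Proposition~\ref{P:normal} apply at $\lambda_t$, and give
\[
 \kappa^{-1}g(\lambda_{t+1})\Phi(\lambda_t)g(\lambda_t)^{-1}\kappa
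 =\varpi^hB^\circ\tilde y_t,\qquad\tilde y_t\in G(\C_p).
\]
Here $\tilde y_t\sim y$ with $\lambda_t$ in place of $\pi$, uniformly in $c$
and $t$. Choose $l$ so that $el$ is a period of the $\lambda_t$ and of their
chosen roots. Then $\Phi(\lambda_{el-1})\cdots\Phi(\lambda_0)$ is conjugate to a
product of $l$ expressions of the form \eqref{E:product}, with varying
$\tilde y_t$. Its factor on $M_a$ has least slope $l\mu(a)$, as before.

Now assume that the weights of $f$ are distinct. The group $G$ preserves each
of the $b$ summands of $V$, so $\km$ consists of diagonal matrices. Hence each
$P_i=v_iv_i^*$ has rank one. The series $v_i^*\rho(\tau^{i+1}y)v_{i+1}$ have
product $\Tr Q$. So they are nonzero, and their orders add up to $\mu'(a)$.
The factor on $V_a$ is a product of $el$ matrices
$(P_i+\varepsilon)\rho(\tau^{i+1}\tilde y_t)$, with errors $\varepsilon$ of
valuation at least $1/D$. Expand its trace. The term without errors has
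valuation $l\mu'(a)/(p-1)$. Each error affects only the two neighboring
factors, so it raises the valuation by at least $1/D-O(1/p)>0$, uniformly in
$c$ and $l$. The trace therefore has valuation $l\mu'(a)/(p-1)$. The same holds
with $l$ replaced by any multiple of $l$, so this number is also the least
slope.

By \eqref{E:trace}, the slopes of the $b$ functions $L(c\bar f^{\sigma^t};T)$,
taken together, are thus independent of $c$. These functions have the same
slopes as the $L(c^{p^{-t}}\bar f;T)$. Taking the union over
$c\in\F_{p^\ell}^\times$ and using \eqref{E:zeta} proves (2). \qed

\subsection{Limits of the theorems}

Schmidt \cite{Schmidt} found polynomials in small characteristic for which the
polygon of $L(cf;T)$ varies with $c$. When the weights repeat, this can happen
for one Laurent polynomial at infinitely many primes.

\begin{example}\label{X:rank2}
Let
\[
 f(x)=f_+(x)-f_+(1/x),\qquad f_+=x^6+6x^4+5x^2+ax,\qquad a^2=\tfrac{1117}{21}.
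\]
Let $p\equiv5\pmod{12}$ be a large prime that splits in $\Q(a)$. There are
infinitely many such primes. We claim that the slope $(p+7)/(6(p-1))$ has
multiplicity $p-1$ in $X_{\bar f,1}$, but multiplicity $p^2-p$ in
$X_{\bar f,2}$.

Let $c\in\F_{p^2}^\times$. We use the classical Dwork matrix
$\mathcal G=(G_{pi-j})_{i,j\in\Z}$ of $c\bar f$, as in \cite[\S3.1]{MZ}. Modulo
$p$, the entry $G_k$ is the coefficient of $x^k$ in
$\sum_{i<p}(\lambda f)^i/i!$, where $\lambda$ is $\wh c$ times a uniformizer of
$\Q_p(\zeta_p)$. The slopes below one are computed from
$\mathcal G^\sigma\mathcal G$, and exactly one of them is zero. After a
diagonal conjugation, row $i$ of $\mathcal G$ has valuation at least $|i|/6$.
All rows of $\bigwedge^2\mathcal G$ other than $\{0,1\}$ and $\{0,-1\}$ then
have valuation at least $1/3$. So the slopes $1/6+O(1/p)$ are determined by the
$2\times2$ block with entries $G_0G_{pi-j}-G_{-j}G_{pi}$, where $i,j=\pm1$.

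The integer $\nu=(p+1)/6$ is odd and congruent to $1/6$ modulo $p$. For
$k=0,1,2$, expanding the powers of $f$ at infinity gives
\[
 G_{p+1-k}=\frac{\lambda^\nu}{\nu!}\bigl(g_k(\lambda)+O(\lambda^3)\bigr),
 \qquad
 g_k=[x^{1-k}]\Bigl(f^{1/6}+\tfrac67\lambda f^{7/6}
 +\tfrac{36}{91}\lambda^2f^{13/6}\Bigr).
\]
The binomial theorem gives $g_1=O(\lambda^2)$ and
\[
 g_0=1-\Bigl(\frac{5206}{63}+\frac{a^2}{2}\Bigr)\lambda^2,\qquad
 g_2=1-\frac53\lambda-\Bigl(\frac{2326}{63}+\frac{4a^2}{3}\Bigr)\lambda^2 .
\]
We have $G_{-k}(\lambda)\equiv G_k(-\lambda)$ and $G_{\pm1}=O(\lambda)$. So the
block is a unit times $\lambda^\nu M(\lambda)$, where
\[
 M(\lambda)=\begin{pmatrix}g_2(\lambda)&g_0(\lambda)\\
 -g_0(-\lambda)&-g_2(-\lambda)\end{pmatrix}+O(\lambda^3).
\]
Our choice of $a$ makes $\frac53a^2=\frac{640}{7}-\frac{25}{9}$. It follows
that
\[
 \det M(\lambda)=O(\lambda^3),\qquad
 \Tr\bigl(M(\lambda^\sigma)M(\lambda)\bigr)
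 =\tfrac{25}{9}(\lambda+\lambda^\sigma)^2+O(\lambda^3).
\]
Hence $(\nu+1)/(p-1)$ is a simple slope of $L(c\bar f;T)$ if $c^p\ne-c$, and is
not a slope if $c^p=-c$. The claim follows from \eqref{E:zeta}.
\end{example}

\begin{remark}\label{R:genus}
Let $E/\Q$ be an elliptic curve without complex multiplication, and let $f$ be
a nonconstant function on $E$ with $m$ poles. By the Deuring--Shafarevich
formula, for large $p$ the function $L(\bar f;T)$ has $m$ zero slopes if $E$ is
ordinary at $p$, and $m-1$ if it is supersingular. The supersingular primes
form an infinite set \cite{Elkies} of density zero \cite{Serre}. So no such $f$
has slopes governed by a Frobenius element as in Theorem~\ref{T:all}. Nor does
any such $f$ give, at all large primes, a cover that is generic among the
covers of genus-one curves with the same pole orders.
\end{remark}

\end{document}
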